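# A short proof of Kuhn's bounds for one-round multicoloring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuhn (STACS 2009) determined, up to logarithmic factors, how many colors one-round distributed multicoloring needs, both deterministically and with randomization. We give a short, self-contained proof of all four bounds. One elementary sampling lemma yields both the deterministic bound $\Omega(\Delta^2)$ and the randomized bound $\Omega(\Delta\log n/\log\log n)$. The latter previously took five lemmas and a correlation inequality. Repeating the sampling step improves the randomized lower bound to the optimal $\Omega(\Delta\log n)$.

## 1. The theorem and what is new

### The model

We use the model of Kuhn [6]. A graph has $n$ nodes, maximum degree at most $\Delta$, and distinct IDs from $[N]=\{1,\dots,N\}$, where $N>\Delta$. A node sees only its *view* $(x,\Gamma)$, which consists of its own ID $x$ and the set $\Gamma$ of its neighbors' IDs. The *degree* of the view is $|\Gamma|$.

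A deterministic *one-shot algorithm* assigns to each view of degree at most $\Delta$ a set $S(x,\Gamma)$ of positive integers, called colors. Adjacent nodes must receive disjoint sets in every graph. That is,

$$
S(x,\Gamma)\cap S(y,\Gamma')=\emptyset\qquad\text{whenever } y\in\Gamma \text{ and } x\in\Gamma'. \tag{1}
$$

"Using $k$ colors" means that all colors lie in $[k]$. A *coloring* algorithm gives every node at least one color.

In a randomized algorithm, every ID also carries a random string, which the node and its neighbors see. Condition (1) holds for all values of the strings, so fixing them gives a deterministic algorithm. The sizes of the color sets and the largest color used may be random. This is the setting of both Kuhn's randomized algorithm and his randomized lower-bound proof.

### The theorem

The main result of [6], announced in its abstract, consists of the following four bounds. They are Theorems 4.1, 4.2, 5.2 and 5.7 there.

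**Theorem 1 (Kuhn).** Let $0<\varepsilon\le1$.

**(A)** There is a deterministic one-shot algorithm with $k=\lceil 2(\Delta+1)^2\varepsilon^{-2}\ln N\rceil$ colors in which every node of degree $\delta$ gets at least $(1-\varepsilon)k/(\delta+1)$ colors.

**(B)** There is a randomized one-shot algorithm with $k=\lceil 6(\Delta+1)\varepsilon^{-2}\ln n\rceil$ colors that meets the same guarantee at all nodes with probability at least $1-2/n^2$.

**(C)** If $\Delta\ge2$, every deterministic one-shot coloring algorithm needs $\Omega(\min\{\Delta^2,N\}+\log\log N)$ colors. In particular, it needs $\Omega(\Delta^2+\log\log N)$ colors under Kuhn's hypothesis $N=\Omega(\Delta^2\log\Delta)$.

**(D)** Fix $\gamma>0$ and let $\Delta=\Omega(\log n)$. Let $G$ be any $n$-node graph of maximum degree $\Delta$ that contains $2n^\gamma$ disjoint $\Delta$-stars. Every randomized one-shot coloring algorithm needs $\Omega(\Delta\log n/\log\log n)$ colors on $G$ for some assignment of IDs, in expectation and with high probability.

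Here a *$\Delta$-star* is a node together with $\Delta$ neighbors. Kuhn also gives explicit algebraic algorithms with weaker guarantees, which we do not treat.

### The best previous proofs

*Upper bounds.* Kuhn assigns colors by linear orders of the IDs, following Kuhn and Wattenhofer [7]. He chooses the orders at random and applies a Chernoff bound and a union bound. The same kind of family appears as the approximately restricted min-wise independent permutations of Broder, Charikar, Frieze and Mitzenmacher [1].

*The deterministic lower bound.* The simplest proof of $\Omega(\Delta^2)$ that I know is due to Hefetz, Kuhn, Maus and Steger [3, Theorem 4.1]. They obtain more than $\Delta^2/4$ colors for $N\ge\Delta^2/4+\Delta/2+1$. They exclude most colors using half of the neighbors, then spend one neighbor on each remaining color. For linear orders, a quadratic bound of this kind goes back to Dushnik [2]. Maus [5] determined the exact trade-off for small $N$. The term $\log\log N$ is due to Linial [4].

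*The randomized lower bound.* This is the long part of the theorem, and I know of no proof other than Kuhn's. His proof uses Lemmas 5.1 and 5.3–5.6 of [6], four of which are stated without proof in the proceedings version. It bounds the sorted sizes of certain forbidden sets at about $\log\log n$ scales. It then applies the FKG inequality to an independently sampled neighborhood, estimates the resulting product, and converts back to neighborhoods of fixed size.

### What is new

1. **One lemma gives both lower bounds in $\Delta$.** Lemma 3 below is an averaged form of the argument in [3], and is about as long. It replaces both that argument and Kuhn's five lemmas. Its proof uses Markov's inequality and the probability that a random subset contains a given set. The observation is that once few colors remain, random neighbors have a reasonable chance of excluding all of them.

2. **The randomized gap closes.** Section 5 repeats the same step to prove the following. That section is not needed for Theorem 1.

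**Theorem 2.** Part (D) holds with $\Omega(\Delta\log n)$ in place of $\Omega(\Delta\log n/\log\log n)$. By (B), this is optimal up to a constant factor.

The simplification of Theorem 1 lies in its lower bounds. The proofs of (A) and (B) were already short, and I claim no new idea for them. Section 2 replaces the appeal to Chernoff's bound by the standard exponential-weights argument (Raghavan [8], Young [9]) and keeps Kuhn's constants. For the bound $\Omega(\Delta^2)$ taken alone, [3] is as short and has a better constant. None of the proofs below relies on a cited result.

## 2. The upper bounds

We may assume $\varepsilon<1$. Given $k$ linear orders of the IDs, give color $i$ to $(x,\Gamma)$ if $x$ precedes all of $\Gamma$ in the $i$-th order. This satisfies (1).

Process the orders one at a time. Every view starts with weight 1. Put $d=|\Gamma|+1$. At each step multiply the view's weight by $e^{\varepsilon/d}$, and also by $1-\varepsilon$ if it gets the new color. The weights have two properties.

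**(i)** A uniformly random order does not increase the expected weight. It puts $x$ before all of $\Gamma$ with probability $1/d$, so the expected multiplier is $e^{\varepsilon/d}(1-\varepsilon/d)\le1$.

**(ii)** A view that ends with fewer than $(1-\varepsilon)k/d$ colors has final weight greater than

$$
\exp\Big(\frac kd\big(\varepsilon+(1-\varepsilon)\ln(1-\varepsilon)\big)\Big)\ \ge\ \exp\Big(\frac{\varepsilon^2k}{2(\Delta+1)}\Big).
$$

Here we used $\varepsilon+(1-\varepsilon)\ln(1-\varepsilon)=\int_0^\varepsilon-\ln(1-u)\,du\ge\varepsilon^2/2$.

**Proof of (A).** There are at most $N^{\Delta+1}$ views. By (i), at each step we can choose an order that does not increase their total weight. So no final weight exceeds $N^{\Delta+1}$, and by (ii) every view gets enough colors. ∎

**Proof of (B).** Each node draws $k$ independent uniform numbers from $(0,1]$. The $i$-th numbers of the nodes define the $i$-th order. By (i), the $n$ views that occur in the graph have expected total weight at most $n$. By (ii), a node with too few colors has weight greater than $n^3$. Markov's inequality bounds the failure probability by $n^{-2}$.

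To make the messages finite, replace each number $U$ by $\lceil kn^4U\rceil$ and use strict comparisons. Condition (1) still holds. The outcome changes only if there is a tie, which has probability at most $k\binom n2/(kn^4)<n^{-2}$. ∎

## 3. The sampling lemma

Let $\Delta\ge2$. Fix a deterministic one-shot algorithm and an integer $c\ge0$.

As in [7], write $x\to_i y$ if some view $(x,\Gamma)$ with $y\in\Gamma$ gets color $i$. By (1), we never have both $x\to_i y$ and $y\to_i x$.

For a set $A$ of IDs, say that $x\in A$ *leads $A$ in color $i$* if $x\to_i y$ for every other $y\in A$. Let $\ell(x,A)$ be the number of colors in $[c]$ in which $x$ leads $A$. Enlarging $A$ cannot increase $\ell(x,A)$. If $\ell(x,\{x\}\cup\Gamma)=0$, then the view $(x,\Gamma)$ gets no color from $[c]$.

A set has at most one leader in each color. Hence

$$
\mathbb E\,\ell(x,A)\le \frac{c}{|A|}\qquad\text{for $x$ uniform in $A$.} \tag{2}
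$$

**Lemma 3.** Let $m=\lfloor\Delta/2\rfloor$, let $s$ be an integer with $1\le s\le m$, and let $c\le sm/4$. Let $I$ be a set of more than $s\Delta$ IDs. A uniformly random view of degree $\Delta$ with IDs in $I$ gets no color from $[c]$ with probability at least $\frac12s^{-2s}$.

**Proof.** Choose uniformly at random disjoint sets $T,P\subseteq I$ of sizes $m+1$ and $sm$, and an element $x\in T$. This is possible because $m+1+sm\le s\Delta+1$. By symmetry, $x$ is also uniform in $T\cup P$ when only that union is given. So (2) yields

$$
\mathbb E\,\ell(x,T)\le s/4,\qquad \mathbb E\,\ell(x,T\cup P)\le1/4 .
$$

By Markov's inequality, with probability at least $1/2$ we have both $\ell(x,T)\le s$ and $\ell(x,T\cup P)=0$. Fix such an outcome.

For each color $i\in[c]$ in which $x$ leads $T$, pick some $y\in P$ with $x\not\to_i y$. The chosen IDs form a set $W\subseteq P$ with $|W|\le s$ and $\ell(x,T\cup W)=0$. A uniformly random $m$-subset $Q$ of $P$ contains $W$ with probability

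$$
\prod_{j=0}^{|W|-1}\frac{m-j}{sm-j}\ \ge\ s^{-2s},
$$

since each numerator is at least $m-s+1\ge m/s$. Overall, then, $\ell(x,T\cup Q)=0$ with probability at least $\frac12s^{-2s}$.

Let $\Gamma=(T\setminus\{x\})\cup Q$. If $\Delta$ is odd, add to $\Gamma$ one uniformly random element of $I\setminus(T\cup Q)$. The sampling of $(x,\Gamma)$ treats all IDs in $I$ alike, so it produces a uniformly random view of degree $\Delta$. ∎

## 4. The lower bounds

**Proof of (C).** Suppose every view gets a color from $[k]$. Take $I=[N]$ and $s=\min\{m,\lfloor(N-1)/\Delta\rfloor\}$. The probability in Lemma 3 is positive, so we must have

$$
k>sm/4=\Omega(\min\{\Delta^2,N\}).
$$

For the other term we use the argument behind Linial's bound [4]. Let $L(x,y)=\{i\in[k]:x\to_i y\}$ and $F(x)=\{L(x,y):y\ne x\}$. Suppose $F(x)=F(y)$ with $x\ne y$. Then $L(x,y)=L(y,z)$ for some $z\neq y$, possibly $z=x$. Any color of the view $(y,\{x,z\})$ lies both in $L(y,x)$ and in $L(y,z)=L(x,y)$, which is impossible. So $F$ is injective, and $N\le2^{2^k}$. ∎

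**Proof of (D).** Put $r=\lfloor n^\gamma\rfloor$. Let $s$ be the largest integer with $1\le s\le m$ and $s^{2s}\le\sqrt r$, and put $c=\lfloor sm/4\rfloor$. Since $\Delta=\Omega(\log n)$, we have $s=\Omega(\log n/\log\log n)$ and hence $c=\Omega(\Delta\log n/\log\log n)$.

Fix the random strings of all IDs, and assign the IDs $1,\dots,n$ to $G$ by a uniformly random bijection. Reveal the IDs on $r$ of the disjoint stars, one star at a time.

At least $r$ other stars stay unrevealed, so more than $r\Delta\ge s\Delta$ IDs are always unused. Given everything revealed so far, the next center has a uniformly random view of degree $\Delta$ on the unused IDs. By Lemma 3, it gets no color from $[c]$ with conditional probability at least $1/(2\sqrt r)$. Therefore

$$
\Pr\big[\text{every node gets a color from }[c]\big]\ \le\ \Big(1-\frac1{2\sqrt r}\Big)^r\ \le\ e^{-\sqrt r/2}. \tag{3}
$$

This holds for every value of the strings, so it also holds when they are random. By averaging, it holds for some fixed assignment of IDs. For that assignment a coloring algorithm needs more than $c$ colors with probability at least $1-e^{-\sqrt r/2}$, and hence $\Omega(c)$ colors in expectation. ∎

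This completes the proof of Theorem 1.

## 5. The optimal randomized bound

Lemma 3 pays a factor $s^{-2}$ for every remaining color, because it searches for all the excluding IDs in one large pool. Most colors can be excluded within a much smaller pool. Using pools of geometrically increasing sizes makes the average cost per color constant.

**Lemma 4.** Let $m$ be the largest power of two with $m\le\Delta/2$. Let $s=2^h\le m$ for an integer $h\ge0$, let $c\le sm/8$, and let $|I|>s^2\Delta$. A uniformly random view of degree $\Delta$ with IDs in $I$ gets no color from $[c]$ with probability at least $\frac12e^{-6s}$.

**Proof.** Choose uniformly at random $x\in I$ and disjoint sets $P_0,\dots,P_h\subseteq I\setminus\{x\}$ with $|P_j|=4^jm$. These sets fit, since their total size is less than $\frac43s^2m\le s^2\Delta$.

Put $A_j=\{x\}\cup P_0\cup\dots\cup P_j$. By (2), $\mathbb E\,\ell(x,A_j)\le s/(8\cdot4^j)$. Markov's inequality gives

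$$
\Pr\big[\ell(x,A_j)>s/2^{j+1}\big]\le2^{-j-2}.
$$

So with probability at least $1/2$ we have $\ell(x,A_j)\le s/2^{j+1}$ for all $0\le j\le h$. Fix such an outcome. In particular, $\ell(x,A_h)=0$.

Let $1\le j\le h$. For each color $i\in[c]$ in which $x$ leads $A_{j-1}$ but not $A_j$, pick some $y\in P_j$ with $x\not\to_i y$. The chosen IDs form a set $W_j\subseteq P_j$ with $|W_j|\le s/2^j\le m/2^j$. By construction,

$$
\ell(x,A_0\cup W_1\cup\dots\cup W_h)=0 .
$$

Independently for $j=1,\dots,h$, choose a uniformly random subset $Q_j\subseteq P_j$ of size $m/2^j$. A random $q$-subset of a $p$-set contains $w\le q$ given elements with probability

$$
\binom qw\Big/\binom pw\ \ge\ \Big(\frac q{ep}\Big)^w .
$$

This is trivial for $w=0$, and otherwise follows from $\binom qw\ge(q/w)^w$ and $\binom pw\le(ep/w)^w$. In our case $q/p=8^{-j}$. Hence $W_j\subseteq Q_j$ holds for all $j$ with probability at least

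$$
\prod_{j\ge1}\big(e\,8^j\big)^{-s/2^j}=e^{-s(1+2\ln8)}\ge e^{-6s}.
$$

The set $P_0\cup Q_1\cup\dots\cup Q_h$ has fewer than $2m\le\Delta$ elements. Extend it uniformly at random to a $\Delta$-set $\Gamma\subseteq I\setminus\{x\}$. By symmetry, $(x,\Gamma)$ is a uniformly random view. Overall, $\ell(x,\{x\}\cup\Gamma)=0$ with probability at least $\frac12e^{-6s}$. ∎

**Proof of Theorem 2.** We may assume that $r=\lfloor n^\gamma\rfloor\ge e^{12}$. Take $m$ as in Lemma 4, so that $m>\Delta/4$. Let $s$ be the largest power of two not exceeding $\min\{m,\frac1{12}\ln r\}$, and put $c=\lfloor sm/8\rfloor$.

Then $s^2\le r$ and $\frac12e^{-6s}\ge1/(2\sqrt r)$. So the proof of (3) applies unchanged, with Lemma 4 in place of Lemma 3. Finally,

$$
\frac{sm}{8}\ \ge\ \frac{\Delta\min\{\Delta,\ln r\}}{768}\ =\ \Omega(\Delta\log n).\qquad∎
$$
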